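\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{thrm}[lmm]{Theorem}
\newtheorem*{applemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Nout}{\mathcal{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{The curse of dimensionality for neural network approximations of electronic wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Electronic wave functions lie in spectral Barron spaces, so that neural networks approximate them at rates that do not depend on the number $N$ of electrons. It is proved that, if one-way functions exist, the size of the networks must nevertheless grow faster than every power of $N$, whatever their architecture. For every $\varepsilon>0$ there are neutral clusters of $N$ hydrogen atoms, with a simple ground state and a spectral gap of at least $N^{-\varepsilon}$, for which all wave functions with an energy error up to $N^{1-\varepsilon}$ are asymptotically orthogonal to all functions that can be evaluated at polynomial cost.

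\medskip\noindent
{\it Mathematics Subject Classification.} 35J10, 68T07, 68Q17, 81V55.

\noindent
{\it Keywords.} Schr\"odinger equation, neural networks, curse of dimensionality.
\end{abstract}

\section{Introduction}

Quantum chemistry rests on the eigenvalue problem for the Hamilton operator
\begin{equation}\label{eq:H}
H=-\frac12\sum_{i=1}^N\Delta_i-\sum_{i=1}^N\sum_{\nu=1}^K\frac{Z_\nu}{|x_i-a_\nu|}
+\sum_{i<j}\frac1{|x_i-x_j|}+\sum_{\mu<\nu}\frac{Z_\mu Z_\nu}{|a_\mu-a_\nu|}
\end{equation}
of $N$ electrons and $K$ nuclei with charges $Z_\nu$ and fixed positions $a_\nu$. The last sum only shifts the spectrum. A wave function $\Psi(x,\sigma)$ depends on the positions $x\in\R^{3N}$ and the spins $\sigma\in\{\pm1\}^N$. It lies in $H^1$ as a function of $x$ and changes its sign when position and spin of two electrons are exchanged. The main obstacle to its computation is the number of variables, and one has long hoped to overcome it by exploiting the smoothness of the eigenfunctions.

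Their local regularity is well understood \cite{Kato,FHHS}, and their mixed derivatives lead to convergence rates that do not deteriorate with $N$ \cite{Ys10}. Yserentant \cite{Ys25} showed that the bound states lie in the spectral Barron spaces $\mathcal B^s$, $s<1$. Ming and Yu extended this to other potentials and to mixed weights \cite{MY1,MY3}. Ehrlacher \cite{Ehr} and Ming and Yu \cite{MY2} reached $s<2$ after splitting off a Jastrow factor. By Barron's theorem \cite{Barron}, such results give approximation rates for shallow networks that are independent of the dimension. But they give no polynomial control of the constants in terms of $N$. Deep networks combined with determinants \cite{Pfau,Hermann} work remarkably well in practice and are dense in the solution space; see Carleo and Rossi \cite{CR}, who point out that the dependence of the rates on $N$ is open. The question behind this work is whether networks of a size polynomial in $N$ suffice.

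The present paper answers this question, for all architectures at once. We measure the size of Boolean circuits by the number of their gates, including inputs, outputs, and constants. A function of finitely many bits is \emph{of size $S$} if it is a complex multiple of a function whose real and imaginary parts are integers that are computed, in binary notation, by a circuit of size at most $S$. Let
\begin{equation}\label{eq:class}
\C_N(S)=\big\{f\in L_2\ :\ \text{$\sigma\mapsto f(x,\sigma)$ is of size $S$ for almost every $x\in\R^{3N}$}\big\}.
\end{equation}
The circuit and the factor may depend on $x$ in any way, and neither smoothness nor antisymmetry is required. Suppose that a normalized ansatz function can be evaluated to $N^3$ binary places with polynomially many bit operations on the region where all $|x_i|\le 2^N$. Rounding its values changes its restriction to this region by an exponentially small amount in $L_2$ and turns it into an element of $\C_N(S)$, with $S$ polynomial in $N$. This applies to shallow and deep networks, attention layers, Jastrow factors, sums of backflow determinants, and their combinations, as long as their size and the bit length of their parameters and intermediate results are polynomial. It also applies when the spins are fixed in advance, because $f(x,\sigma)$ is then obtained by sorting the positions according to the spins.

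Superpolynomial lower bounds for general circuits computing explicit functions are out of reach at present, so a hypothesis is needed. We use the basic assumption of cryptography, that there are one-way functions secure against circuits of polynomial size. Our result is that under this assumption, for every $0<\varepsilon<1$, there is a sequence of neutral molecules consisting of $N\to\infty$ hydrogen atoms with the following properties. The lowest eigenvalue $E$ is simple and at least $N^{-\varepsilon}$ away from the rest of the spectrum. There is a $\beta>0$ such that, for every polynomial bound $S=S(N)$ and all large $N$ in the sequence,
\begin{equation}\label{eq:message}
|\ip{f}{\Psi}|\le N^{-\beta}\|f\|,\qquad f\in\C_N(S),
\end{equation}
holds for all normalized wave functions $\Psi$ with $\ip{\Psi}{H\Psi}\le E+N^{1-\varepsilon}$. Networks of polynomial size thus miss the ground state almost completely. Their energy error exceeds $N^{1-\varepsilon}$, however well they are trained.

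It is known that ground state energies are hard to \emph{compute}. Their approximation is QMA-hard with magnetic fields \cite{SV}, in a fixed basis \cite{OIWF}, and, according to a recent preprint \cite{OpenAI}, for the operator (\ref{eq:H}) with unit charges. These results do not by themselves exclude small networks that are merely hard to find. The existence of such representations has been studied for spin systems. Jiang \cite{Jiang} showed that the local Hamiltonian problem lies in the class MA if the exact amplitudes of a ground state are efficiently computable. The work closest to ours is that of Gao and Duan \cite{GD}. They exhibit a ground state of a gapped lattice model whose exact amplitudes have no small circuits unless the polynomial hierarchy collapses. Their approximate version needs an additional conjecture on the average-case hardness of these particular amplitudes. The deep Boltzmann machines for which they prove a positive result are sums of exponentially many terms and cannot in general be evaluated efficiently. In contrast, (\ref{eq:message}) rests on a standard assumption, concerns the continuum operator (\ref{eq:H}) of neutral molecules, and covers almost extensive energy errors.

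Section~\ref{sec2} turns a pseudorandom generator into a spin function that is almost orthogonal to all functions of small size. Section~\ref{sec3} places it in the ground state of an antiferromagnet. Sections~\ref{sec4} and~\ref{sec5} show that hydrogen atoms at distances of the order $\log N$ realize this antiferromagnet with sufficient accuracy, and Section~\ref{sec6} contains the theorem. The origin of the tools is indicated where they are used.

\section{Spin functions of high complexity, the construction}\label{sec2}

By the theorem of H{\aa}stad, Impagliazzo, Levin, and Luby \cite{HILL}, our hypothesis is equivalent to the existence of a pseudorandom generator. This is a sequence of mappings $G:\{0,1\}^n\to\{0,1\}^m$, $m=24n$, computed by circuits of polynomial size, with the following property. The minimal size $s(n)$ of a circuit $D$ with
\begin{equation}\label{eq:prg}
\Pr[D(G(x))=1]-\Pr[D(z)=1]\ge\frac1n,
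\end{equation}
for uniformly distributed $x$ and $z$, grows faster than every power of $n$. We fix such a generator and assume throughout that $n$ is large. In this and the next section, \emph{polynomial} means bounded by a fixed power of $n$, and \emph{bounded} means bounded independently of $n$.

Since the operator (\ref{eq:H}) is invariant under rotations of the spins, we store each bit in the two-dimensional singlet space of four spins. Let $\Sigma$ be the set of the six configurations in $\{\pm1\}^4$ with sum zero. Let $v_0$ be the product of the singlets of the pairs $(1,2)$ and $(3,4)$, and $v_1$ a real normalized singlet orthogonal to it. Both are functions on $\Sigma$. On four configurations $v_0^2=1/4$ and $v_1^2=1/12$, and on the other two $v_0^2=0$ and $v_1^2=1/3$. Therefore
\begin{equation}\label{eq:v}
\frac{v_0^2+v_1^2}{2}=\frac16,\qquad \frac1{\sqrt6}\sum_{y\in\Sigma}|v_b(y)|\le\sqrt{\frac89},\quad b=0,1.
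\end{equation}
A state $w$ of $k$ qubits is mapped isometrically to the function
\[
\tilde w(y)=\sum_{z\in\{0,1\}^k}w(z)\prod_{j=1}^k v_{z_j}(y_j),\qquad y\in\Sigma^k.
\]
The next lemma builds on the familiar fact that a pseudorandom distribution cannot be concentrated on a small set that is easy to recognize.

\begin{lmm}\label{lm:state}
There is a state $w$ of $k=n+m$ qubits that is prepared from the zero state by a polynomial number of real orthogonal gates on at most three qubits, with auxiliary qubits returned to zero, and for which
\begin{equation}\label{eq:hard}
\sum_{y\in\Sigma^k}|g(y)|\,|\tilde w(y)|\le 3n^{-1/4}\|g\|
\end{equation}
holds for all functions $g$ on $\Sigma^k$ of size $s(n)^{1/3}$.
\end{lmm}

\begin{proof}
Let $p,q:\{0,1\}^n\to\{0,1\}$ be the first bits of two independent random polynomials of degree at most three over the field with $2^n$ elements. The values of each are uniformly distributed and four-wise independent. Set
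\[
w=2^{-n}\sum_{x,d\in\{0,1\}^n}(-1)^{p(x)+x\cdot d+q(d)}\,|d,G(x)\rangle .
\]
To prepare $w$, apply Hadamard gates to the first $n$ qubits, compute $G$ reversibly into the others, apply the sign $(-1)^p$, again Hadamard gates, and the sign $(-1)^q$.

We first choose $p$ and $q$. Write $\tilde w(y)=\sum_x(-1)^{p(x)}b_x$ with $b_x=\sum_d(-1)^{q(d)}a_{x,d}$, where the $a_{x,d}$ depend only on $y$. Then $\mathbb E\,\tilde w(y)^2=\mu(y)$, with $\mu(y)=\sum a_{x,d}^2$. The fourth moment of a sum with four-wise independent signs is at most three times the square of its second moment. With Minkowski's inequality, this gives
\[
\mathbb E\,\tilde w(y)^4\le 3\,\mathbb E\Big(\sum_x b_x^2\Big)^2\le3\Big(\sum_x(\mathbb E\,b_x^4)^{1/2}\Big)^2\le 9\mu(y)^2 .
\]
The function $\mu$ is the distribution that arises when each bit $b$ of the random string $(d,G(x))$ is replaced independently by an element of $\Sigma$ with distribution $v_b^2$. If the same is done with a uniformly distributed string $(d,z)$, one obtains by (\ref{eq:v}) the uniform distribution $\nu$ on $\Sigma^k$. Let $\mu_x$ be the distribution $\mu$ conditioned on $x$. By (\ref{eq:v}) and $(8/9)^6<1/2$,
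\[
\mathbb E\sum_y\sqrt{\nu}\,|\tilde w|\le\sum_y\sqrt{\nu\mu}\le2^{-n/2}\sum_x\sum_y\sqrt{\nu\mu_x}\le 2^{n/2}\Big(\frac89\Big)^{m/2}\le2^{-3n/2}.
\]
By Markov's inequality we can therefore fix $p$ and $q$ such that
\[
\sum_{\mu(y)>0}\frac{\tilde w^4}{\mu}\le27,\qquad \sum_y\sqrt\nu\,|\tilde w|\le3\cdot2^{-3n/2}.
\]
Note that $\tilde w$ vanishes where $\mu$ does.

Now let $g\ne0$ be of size $S=s(n)^{1/3}$, and let $A$ be the set on which $|g|^2\ge2^n\|g\|^2\nu$. Then $\nu(A)\le2^{-n}$. Membership in $A$ is decided by a circuit of size $O(S^2)$, which compares $|g|^2$ with a constant. Consider the randomized test that, given $z\in\{0,1\}^m$, draws $d$, replaces the bits of $(d,z)$ as above, and accepts if the result lies in $A$. It accepts $G(x)$ with probability $\mu(A)$ and a uniform string with probability $\nu(A)$. Fixing the random choices in the best way, one obtains a circuit of size $O(S^2+n)<s(n)$ for which the difference in (\ref{eq:prg}) is at least $\mu(A)-\nu(A)$. Hence $\mu(A)\le2/n$. The Cauchy-Schwarz inequality, applied twice, yields
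\[
\sum_{y\in A}|g||\tilde w|\le(27\mu(A))^{1/4}\|g\|\le\Big(\frac{54}n\Big)^{1/4}\|g\|.
\]
The sum over the complement of $A$ is at most $2^{n/2}\|g\|\sum\sqrt\nu\,|\tilde w|\le3\cdot2^{-n}\|g\|$.
\end{proof}

\section{Spin functions of high complexity, the antiferromagnet}\label{sec3}

That Heisenberg interactions can simulate general spin Hamiltonians is known from the work of Cubitt, Montanaro, and Piddock \cite{CM,PM,CMP}. We need to control the form of the ground state and to obtain a graph that can be built from atoms, and therefore carry out the reduction. It uses Kitaev's clock Hamiltonian \cite{Kitaev} and perturbation gadgets in the manner of Oliveira and Terhal \cite{OT} and Bravyi and Hastings \cite{BH}. The following standard lemma will also serve in Section~\ref{sec5}.

\begin{lmm}\label{lm:schur}
Let $A$ be self-adjoint, $P$ an orthogonal projection of finite rank with range in the domain of $A$, and $Q=1-P$. Let $B$ be Hermitian on the range of $P$, with a simple lowest eigenvalue $b$, gap $g$, and normalized ground state $u$. Suppose that $QAQ\ge b+g+\Delta$ on the range of $Q$, that $\|QAP\|\le\tau\Delta$, and that
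\[
F(z)=PAP-PAQ(QAQ-z)^{-1}QAP
\]
satisfies $\|F(z)-B\|\le\tau g$ for $|z-b|\le g$, where $\Delta>0$ and $0<\tau\le1/10$. Then $A$ has a simple lowest eigenvalue within $g$ of $b$, a gap of at least $g/2$, and a normalized ground state within $O(\tau)$ of $u$.
\end{lmm}

\begin{proof}
For $z\le b+g$, the form of $A-z$ is congruent to the direct sum of $F(z)-z$ and the positive definite operator $QAQ-z$. The spectral subspace of $A$ below $z$ thus has as many dimensions as $F(z)-z$ has negative eigenvalues. There is none for $z=b-\tau g$, and there is exactly one for $z=b+2\tau g$ and for $z=b+(1-\tau)g$. If $Av=zv$ with the lowest eigenvalue $z$ and $\|v\|=1$, then $Qv=-(QAQ-z)^{-1}QAPv$ and $F(z)Pv=zPv$. Hence $\|Qv\|\le\tau$ and $\|(B-b)Pv\|\le3\tau g$.
\end{proof}

We call a Hamiltonian \emph{gapped} if its lowest eigenvalue is simple and the reciprocal of its gap is polynomial. Two states are \emph{close} if their distance is $O(1/n)$. By the case $Q=0$ of the lemma, perturbations of sufficiently small inverse polynomial norm preserve the gap and lead to a close ground state.

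\begin{lmm}\label{lm:gadget}
Let $A_0,A_1,A_2$ be Hermitian matrices of polynomial norm. Let $P$ be the projection onto the kernel of $A_0$, and let $A_0\ge1-P$ and $PA_1P=0$. If
\[
B=P(A_2-A_1A_0^{-1}A_1)P
\]
is gapped on the range of $P$, then $A=t^2A_0+tA_1+A_2$ is gapped for a suitable polynomial $t$, and its ground state is close to that of $B$.
\end{lmm}

\begin{proof}
Let $\Lambda\ge1$ be a polynomial bound for the norms of $A_1$ and $A_2$. For $t$ large compared with $\Lambda$ one has $QAQ\ge t^2/2$ and $\|QAP\|\le2t\Lambda$. For $z=O(\Lambda^2)$, moreover, $(QAQ-z)^{-1}=t^{-2}A_0^{-1}+O(\Lambda t^{-3})$ and thus $F(z)=B+O(\Lambda^3/t)$. Apply Lemma~\ref{lm:schur} with $\tau=1/n$.
\end{proof}

We call a real Hamiltonian of polynomial norm \emph{local} if its qubits occupy distinct points of a square of polynomial size in $\mathbb Z^2$ and if it is a sum of terms that act on qubits at bounded distances. After a refinement of the lattice, a bounded number of new qubits per term or per qubit can always be accommodated. The Pauli matrices are denoted by $X,Y,Z$ and the spin operators by $\bS_a$.

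\begin{lmm}\label{lm:clock}
There is a gapped local Hamiltonian whose ground state is close to a product of the state $w$ from Lemma~{\rm\ref{lm:state}} and a state of the remaining qubits.
\end{lmm}

\begin{proof}
Inserting swaps, we may assume that the circuit for $w$ acts on neighboring qubits of a row. As in \cite{OT}, we use a new row for each gate. We run through the current row with identity gates, insert the proper gate at its place, and return while swapping each qubit into the next row. This gives a sequence of $T_1$ gates. We continue it along a ray by gates that do nothing, to a sequence $U_1,\ldots,U_T$ with $T=n^2T_1$. Consecutive gates have bounded distance, and a bounded number of gates lies near each point. Next to $U_t$ we place a clock qubit $t$. Let $t(q)$ be the first gate that acts on the data qubit $q$. The Hamiltonian is the sum of the projections
\begin{gather*}
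\proj{01}_{t,t+1},\qquad \proj1_q\otimes\proj0_{t(q)},\\
\proj1_{t-1}\otimes\tfrac12\big(1-U_t\otimes|1\rangle\langle0|_t-U_t^T\otimes|0\rangle\langle1|_t\big)\otimes\proj0_{t+1},
\end{gather*}
where the factors for the clock qubits $0$ and $T+1$ in the last line are omitted. The subspace with the clock states $|t\rangle=|1^t0^{T-t}\rangle$ is invariant, and on its complement the Hamiltonian is at least one. On this subspace, conjugation with $\sum_tU_t\cdots U_1\otimes\proj t$ splits it into blocks indexed by the input strings. The block of the zero string is half the Laplacian of the path $0,\ldots,T$. The other blocks contain in addition a nonnegative potential that is at least one at $t=0$. The gap is therefore at least $c/T^2$, and the ground state is $(T+1)^{-1/2}\sum_tU_t\cdots U_1|0\rangle\otimes|t\rangle$. The part with $t<T_1$ has norm at most $1/n$.
\end{proof}

\begin{lmm}\label{lm:heis}
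There is a gapped local Hamiltonian of the form $\sum K_{vv'}\,\bS_v\cdot\bS_{v'}$ whose ground state is close to a product of $\tilde w$ and a state of the remaining spins. The nonzero $|K_{vv'}|$ have polynomial reciprocals.
\end{lmm}

\begin{proof}
We expand the Hamiltonian from Lemma~\ref{lm:clock} into products of Pauli matrices and apply Lemma~\ref{lm:gadget} a bounded number of times. In each round many terms are replaced simultaneously, and $A_0$ and $A_1$ are the sums of the contributions given below. The terms that are kept go into $A_2$. There are no cross terms in $B$, because different contributions to $A_1$ excite orthogonal invariant subspaces of $A_0$.

Let $M_1,M_2$ be commuting products of the matrices $X$ and $Z$. For a term $cM_1M_2$ take a new qubit and
\[
A_0=1\otimes\proj1,\qquad A_1=\sqrt{|c|/2}\,(M_1-\sgn(c)M_2)\otimes X .
\]
The contribution to $B$ is $cM_1M_2-|c|$. A real Pauli product has an even number of factors $Y$. Up to its sign, it is thus of the form $M_1M_2$, with $M_1$ a product of matrices $X$ and $M_2$ one of matrices $Z$. One round therefore removes all $Y$. In further rounds we split products into halves until no term has more than three factors. For a term $cM_1M_2M_3$ with three single factors take
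\[
A_0=(2+M_3)\otimes\proj1,\qquad A_1=\sqrt{3|c|/2}\,(M_1+\sgn(c)M_2)\otimes X .
\]
Since $(2+M_3)^{-1}=(2-M_3)/3$, the contribution to $B$ is $-(|c|+cM_1M_2)(2-M_3)$. This is the desired term plus terms with at most two factors, which we cancel in $A_2$. The result is a sum of two-qubit terms, each in the span of the tensor products of $1$, $X$, and $Z$. So far the ground state has only been multiplied by new qubits in the state zero, up to an error $O(1/n)$.

Next replace each qubit by four spins, with $A_0=\frac12(\bS_1+\cdots+\bS_4)^2$. Its kernel is spanned by $v_0$ and $v_1$. Let $L_{ac}$ be the compression of $\bS_a\cdot\bS_c$ to the kernel. Then $L_{11}=3/4$, the matrix $L_{12}$ is diagonal with distinct entries, and $L_{13}$ is not diagonal. These three matrices therefore span the same space as $1,X,Z$. For two interacting groups take $A_1=\sum\alpha_{ab}\,\bS_a\cdot\bS'_b$. This operator maps a pair of singlets to a pair of triplets, on which $A_0$ has the value $2$. By rotational invariance, the compression of the product $S_a^iS_c^j$ of two components is $\delta_{ij}L_{ac}/3$. The contribution to $B$ is thus
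\[
-\frac16\sum\alpha_{ab}\alpha_{cd}\,L_{ac}\otimes L_{bd}.
\]
With $\alpha_{ab}=\kappa\,\delta_{a1}\delta_{b1}+\beta_{ab}/\kappa$, this is a constant plus $-\frac13\sum\beta_{cd}L_{1c}\otimes L_{1d}$, up to an error $O(|\beta|^2/\kappa^2)$. We choose $\beta$ to reproduce the given term and $\kappa$ polynomially large. Finally we discard additive constants and all couplings below a sufficiently small inverse polynomial bound.
\end{proof}

Hydrogen atoms couple only antiferromagnetically, and each has room for few neighbors. We meet both restrictions by replacing the spins by trees.

\begin{lmm}\label{lm:tree}
Let the two color classes $\mathcal A$ and $\mathcal B$ of a tree satisfy $|\mathcal A|=|\mathcal B|+1$. The ground states of the sum of the $\bS_a\cdot\bS_b$ over its edges form a doublet $u_+,u_-$ of total spin $1/2$, with $|u_-(-\tau)|=|u_+(\tau)|$. The compression of $\bS_a$ to this doublet is $c_a$ times its spin operator, where $c_a>0$ on $\mathcal A$ and $c_a<0$ on $\mathcal B$.
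\end{lmm}

\begin{proof}
That the ground states form a doublet is the theorem of Lieb and Mattis \cite{LM}. After conjugation with the product of the $Z_b$, $b\in\mathcal B$, the off-diagonal matrix entries are nonpositive. By the Perron-Frobenius theorem, $u_\pm$ can then be taken strictly positive on all configurations with $S^z=\pm1/2$, and they are mapped to each other by reversing the spins. The total lowering operator satisfies $S^-u_+=\pm u_-$. To find the sign, pair the spins in $\mathcal B$ with spins in $\mathcal A$ into singlets and let the remaining spin point up or down. This gives states $u'_\pm$ with $S^+u'_-=u'_+$ that can be taken nonnegative after the conjugation. Thus $\ip{u'_-}{S^-u_+}=\ip{u'_+}{u_+}>0$, and the sign is plus. By the Wigner-Eckart theorem, the compression has the stated form, with $c_a=\ip{u_-}{S_a^-u_+}$. The conjugation reverses the sign of $S_a^-$ exactly for $a\in\mathcal B$.
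\end{proof}

\begin{lmm}\label{lm:graph}
There is a graph with a polynomial number $N_0\ge n$ of vertices and a gapped Hamiltonian
\begin{equation}\label{eq:AF}
\sum_{e=\{a,b\}}j_e\,\bS_a\cdot\bS_b
\end{equation}
on its edges, with $j_e>0$ and with $j_e$ and $1/j_e$ polynomial, whose ground state $\chi$ satisfies
\begin{equation}\label{eq:hardchi}
\sum_\sigma|g(\sigma)|\,|\chi(\sigma)|\le\big(3n^{-1/4}+O(1/n)\big)\|g\|
\end{equation}
for all $g$ of size $s(n)^{1/4}$. Moreover, there is a $\theta\in(0,1/10]$ independent of $n$ with the following property. For every choice of lengths $\ell_e\in[1,1+\theta]$, the vertices can be placed in a set of polynomial diameter within a slab of thickness $6$ in $\R^3$, continuously in these lengths, so that the edges have the lengths $\ell_e$ and all other distances are at least $1.4$.
\end{lmm}

\begin{proof}
We first describe a reference position in which the edges are the pairs at distance one. Let the spin $v$ of the model from Lemma~\ref{lm:heis} sit at $(p,q)\in\mathbb Z^2$, and let coupled spins differ by at most $D$ in each coordinate. With $b=2D+3$, set
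\[
\alpha_v=10\,(bp+(q\bmod b)),\qquad\beta_v=10\,(bq+(p\bmod b)).
\]
The tree of $v$ has the root $(\alpha_v,\beta_v,0)$. It contains a \emph{row} of integer points through the root in the first coordinate direction, a \emph{column} through $(\alpha_v,\beta_v,4)$ in the second, both extending $10b(D+1)$ steps to either side, and the three integer points between their centers. Two spins with the same $\beta_v$ have values $\alpha_v$ at least $10b^2$ apart, and vice versa. Different rows, and different columns, thus have distance at least $10$.

Label the spins by the residues of $(p,q)$ modulo $b$, and order the labels. Coupled spins $v,v'$ have different labels; let $v$ have the lower one. The row of $v$ passes below the column of $v'$ at $(\alpha_{v'},\beta_v)$, and this point determines $v$ and $v'$. There we add a \emph{bridge} to the tree of $v$. A straight bridge consists of the three points at the heights $1,2,3$. In a bent bridge, the middle point is replaced by two points at the heights $3/2$ and $5/2$, moved sideways by $\sqrt3/2$. The top point $a$ of the bridge and the column point $a'$ above it form a \emph{contact} edge between the two trees. Let $\mathcal A$ be the color class of the root. The two kinds of bridges put $a$ into different classes. We choose the kind for which, according to Lemma~\ref{lm:tree}, $c_ac_{a'}$ will have the sign of $K_{vv'}$. To achieve $|\mathcal A|=|\mathcal B|+1$, we finally attach leaves at height $-1$ below row points of one class. At most $2b(D+1)+5$ are needed, and $10b(D+1)$ places are available. All points that are not joined by an edge have distance at least $\sqrt2$.

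The trees have bounded size, so only finitely many different ones occur. Their gaps and the $|c_a|$ are therefore bounded from below. We apply Lemma~\ref{lm:gadget} with $A_1=0$. For $A_0$ we take a fixed multiple of the sum of the tree Hamiltonians, shifted by its lowest eigenvalue, and for $A_2$ the sum of the contact terms with the positive couplings $K_{vv'}/(c_ac_{a'})$. Then $B$ is the Hamiltonian from Lemma~\ref{lm:heis}, and we obtain (\ref{eq:AF}).

The ground state $\chi$ is close to the state $\chi'$ that arises from the product in Lemma~\ref{lm:heis} when each spin is replaced by the doublet of its tree. Consider the trees of the spins on which $\tilde w$ depends. Where $\chi'\neq0$, their configurations can be written uniquely as $y_i\tau_i$, with $y_i=\pm1$ and $\tau_i$ a configuration with $S^z=1/2$. Let $\tau$ comprise the $\tau_i$ and the spins of all other trees. By Lemma~\ref{lm:tree}, $|\chi'(\sigma)|=|\tilde w(y)|\,\xi(\tau)$, with $\|\xi\|=1$. For fixed $\tau$, the function $y\mapsto g(\sigma)$ is of size $s(n)^{1/4}+O(N_0)\le s(n)^{1/3}$. Thus (\ref{eq:hardchi}) follows from (\ref{eq:hard}) and the Cauchy-Schwarz inequality in $\tau$.

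To realize other edge lengths, keep the roots fixed and place the trees in the order of their labels, each from the root outward. When a vertex is placed, it is joined to at most two earlier ones, its parent and possibly the top of a bridge. In the reference position these two edges are perpendicular. By the implicit function theorem, the vertex can be placed at the prescribed distances, as a smooth function of these distances and of the positions of the earlier vertices, as long as all data are near their reference values. The chains of dependence have bounded length. All displacements are therefore $O(\theta)$, and it suffices to choose $\theta$ small.
\end{proof}

\section{Estimates for separated atoms, the energy barrier}\label{sec4}

In this and the next section we consider $N\ge2$ protons at positions $a_\nu$ in a slab of thickness $6R$, with mutual distances at least $R$. We fix $0<\eta\le1/100$. The positive constants $c,C,\gamma$ depend only on $\eta$. We assume that
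\begin{equation}\label{eq:delta}
\delta=\frac{\log N}{R}
\end{equation}
is sufficiently small, depending on $\eta$. The symbol $o(1)$ stands for quantities that tend to zero with $\delta$, uniformly in $N$ and in the positions. In particular, $R$ is large and powers of $N$ are $\e^{o(1)R}$. The total interaction energy of the atoms need not be small in this regime, so that all perturbation arguments must be local.

Let $\rho=\eta R$, and let $B_\nu$ be the ball of radius $2\rho$ around $a_\nu$. Let $\vartheta$ be the indicator function of the set of points that are farther than $\rho$ from all nuclei. For $0\le t\le t_*=(1-\eta)/2$, consider the operator
\[
h_i(t)=-\frac12\Delta_i-\frac1{|x_i-a_i|}-t\,\vartheta(x_i)
\]
on $B_i$ with Dirichlet conditions. Let $\varphi_i$ be the hydrogen ground state centered at $a_i$, and $\zeta$ a smooth cut-off function that falls from one to zero between the radii $\rho/2$ and $\rho$. The IMS localization formula \cite{CFKS} gives
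\[
h_i(t)\ge-\frac12+\frac\eta2-o(1)-\frac\eta2\proj{\zeta\varphi_i}.
\]
Using $\zeta\varphi_i$ as a trial function, one sees that the lowest eigenvalue is $\lambda(t)=-1/2+o(1)$, that the gap is at least $\eta/4$, and that the ground state $\varphi_{i,t}$ differs by $o(1)$ from $\varphi_i$. Outside a ball of fixed radius the potential exceeds $\lambda(t)+\eta/4$. Agmon's estimate \cite{Agmon} thus yields $\|\vartheta\varphi_{i,t}\|\le\e^{-cR}$.

An atom with its electron at $x_i\in B_i$ generates the potential $u_i(y)=|y-a_i|^{-1}-|y-x_i|^{-1}$. In a slab, the $k$-th nearest nucleus to a point $y$ has distance at least $c\sqrt kR$ for $k\ge2$. Therefore
\begin{equation}\label{eq:dipole}
|u_i(y)|\le\frac{CR}{|y-a_i|^2}\quad\text{if }|y-a_i|\ge\frac R2,\qquad
\sum_{i:\,|y-a_i|\ge R/2}\frac{R}{|y-a_i|^2}\le C\delta .
\end{equation}
The interaction $W_{ij}=u_i(a_j)-u_i(x_j)$ of two atoms thus satisfies $\sum_{j\ne i}\|W_{ij}\|_\infty\le C\delta$. For a set $I$ of atoms, let
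\[
K_I(t)=\sum_{i\in I}h_i(t)+\sum_{i<j\in I}W_{ij}
\]
act on the product of their balls. Let $E_I(t)$ be its lowest eigenvalue and $\Omega_I(t)$ its positive normalized ground state.

\begin{lmm}\label{lm:cell}
The gap of $K_I(t)$ is at least $\eta/8$, and $E_I(0)\le E_I(t)+\e^{-cR}$. If $i\in I$ and $I'=I\setminus\{i\}$, then $E_I(t)=E_{I'}(t)-1/2+o(1)$ and $\|\Omega_I(t)-\varphi_i\Omega_{I'}(t)\|=o(1)$.
\end{lmm}

\begin{proof}
The bound for the gap follows from the lemma in the appendix. Its hypotheses hold, after rescaling by $4/\eta$, because the ground states are simple and positive for every strength of the interaction. The last two statements follow since $K_I$ differs from $h_i+K_{I'}$ by a potential of modulus at most $C\delta$. For the same reason, the Feynman-Kac formula \cite{Simon} gives the pointwise estimate
\[
\Omega_I=\e^{-R(K_I-E_I)}\Omega_I\le\e^{C\delta R}\,\e^{-R(h_i-\lambda)}\,\e^{-R(K_{I'}-E_{I'})}\,\Omega_I,
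\]
in which we have suppressed $t$. Since $\e^{\delta R}=N$, it implies
\[
\|\vartheta(x_i)\Omega_I\|\le N^C\big(\|\vartheta\varphi_{i,t}\|+\e^{-\eta R/4}\big)\le\e^{-cR}.
\]
Now use $\Omega_I(t)$ as a trial function for $K_I(0)$.
\end{proof}

Let $E_*=E_I(t_*)$ for the set $I$ of all atoms. Let $H_k$ be the operator (\ref{eq:H}) for these protons and $k$ electrons, acting on $L_2(\R^{3k})$ without spin and without any symmetry condition, and let $\Nout=\sum_j\vartheta(x_j)$. For a permutation $\pi$ we write
\[
u_\pi(x)=u(x_{\pi^{-1}(1)},\ldots,x_{\pi^{-1}(N)}),\qquad D_\pi=B_{\pi(1)}\times\cdots\times B_{\pi(N)},
\]
and use the same notation for functions of the spins. If $u$ is supported in $D_\id$, then $u_\pi$ is supported in $D_\pi$. The sets $D_\pi$ are disjoint. The next estimate shows that they are the only potential wells, and that every electron away from the nuclei costs almost the full ionization energy.

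\begin{lmm}\label{lm:barrier}
There are constants $0<\gamma\le1$ and $\mu<0$ and a function $\omega$ with support in $D_\id$ and $\|\omega\|\le1$ such that
\begin{align}
H_k&\ge E_*+\mu\,(k-N)+\gamma,\qquad k\ne N,\label{eq:charge}\\
H_N-\Big(\frac12-\eta\Big)\Nout&\ge E_*+\gamma-\gamma\sum_\pi\proj{\omega_\pi}.\label{eq:barrier}
\end{align}
\end{lmm}

\begin{proof}
We start with $r\ge2$ electrons in one ball, with the repulsion $v(x)=\e^{-|x|}/|x|$. Let $h^{(j)}$ be the operator $h_\nu(t_*)$ of this ball acting on the electron $j$. We claim that
\begin{equation}\label{eq:multi}
\sum_jh^{(j)}+\sum_{j<j'}v(x_j-x_{j'})\ge r\Big(-\frac12+\gamma_1\Big)
\end{equation}
with a constant $0<\gamma_1\le\eta/2$. For $r=2$, let $P$ project onto the product of the two one-electron ground states and let $v'=\min(v,1)$. The left-hand side is at least $2\lambda(t_*)+\frac\eta4(1-P)+v'$. Since $Pv'P\ge cP$, we have $c\|Pu\|^2\le2\ip u{v'u}+2\|(1-P)u\|^2$, which proves the claim. For larger $r$, the left-hand side is at least the sum of the two-electron operators over all pairs, divided by $r-1$.

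Choose a smooth partition of unity $\zeta_0^2+\cdots+\zeta_N^2=1$ on $\R^3$. For $\nu\ge1$, let $\zeta_\nu$ be supported in $B_\nu$ and equal to one within the distance $\rho$ of $a_\nu$, in such a way that $\sum|\nabla\zeta_\nu|^2\le C\rho^{-2}\vartheta$. For an assignment $\alpha:\{1,\ldots,k\}\to\{0,\ldots,N\}$ let $\zeta_\alpha=\prod_j\zeta_{\alpha(j)}(x_j)$. The IMS formula gives
\[
H_k-\Big(\frac12-\eta\Big)\Nout\ge\sum_\alpha\zeta_\alpha(H_k-t_*\Nout)\zeta_\alpha .
\]
Fix $\alpha$. Let $I$ be the set of nuclei to which exactly one electron is assigned. Besides these atoms, there remain $d=N-|I|$ nuclei and $l=k-|I|$ electrons. We bound $H_k-t_*\Nout$ from below on the support of $\zeta_\alpha$.

By Lemma~\ref{lm:cell}, the atoms in $I$ contribute $K_I(t_*)\ge E_*+d\,(1/2-o(1))$. By (\ref{eq:dipole}), their interaction with a remaining particle is at least $-C\delta$. Indeed, only an electron with $\alpha(j)=0$ can come closer than $R/2$ to one of their nuclei, and the attraction by this one nucleus is at most $1/\rho$.

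For the interactions among the remaining particles we use Onsager's argument and split
\[
\frac1{|x|}=\frac{1-\e^{-|x|/\rho}}{|x|}+\frac{\e^{-|x|/\rho}}{|x|}.
\]
The first kernel has a positive Fourier transform and the value $1/\rho$ at the origin. Its total contribution is therefore at least $-(d+l)/(2\rho)$. For the second kernel, the attraction of an electron by all nuclei to which it is not assigned is at most $C/\rho$, and the attraction by its own nucleus is at most the Coulomb attraction. We drop all repulsive terms except those between electrons assigned to the same nucleus, which are at least $v$. What is left are operators of the form (\ref{eq:multi}) and, for each electron with $\alpha(j)=0$, the operator $-\Delta_j/2-t_*\vartheta\ge-1/2+\gamma_1$.

Since $l-d=k-N$, the resulting lower bound is
\[
E_*+\frac d2-\frac l2+\gamma_1l-o(1)(d+l)\ \ge\ E_*+\mu\,(k-N)+\frac{\gamma_1}4(d+l),\qquad\mu=\frac{\gamma_1-1}2 .
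\]
With $\gamma=\gamma_1/4\le\eta/8$, this suffices whenever $d+l\ge1$. If $d=l=0$, then $\alpha$ is a permutation $\pi$ and $I$ contains all atoms. Lemma~\ref{lm:cell} then gives the bound $E_*+\gamma-\gamma\proj{\Omega_I(t_*)_\pi}$. Summing over $\alpha$, we obtain both estimates, with $\omega=\zeta_\id\,\Omega_I(t_*)$.
\end{proof}

\section{Estimates for separated atoms, the exchange couplings}\label{sec5}

We now assume in addition that each distance between two nuclei is either at most $1.1R$ or at least $1.4R$. The pairs of the first kind are called \emph{edges}. That the spins of distant hydrogen atoms obey a Heisenberg model, with couplings of the order $\e^{-2R}$, goes back to Herring and Flicker \cite{Herring,HF}. We need this only to logarithmic accuracy, but uniformly in $N$. The method is that of Helffer and Sj\"ostrand \cite{HS} for multiple wells.

Let $U$ be the indicator function of the union of the $D_\pi$, $\pi\ne\id$. Adding $U$ to $H_N$ fills all wells but one. Let $\Omega=\Omega_I(0)$ for the set $I$ of all atoms, extended by zero, and let
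\[
d(\pi,\tau)=\sum_i|a_{\pi(i)}-a_{\tau(i)}|,\qquad\kappa=1-6\eta .
\]

\begin{lmm}\label{lm:agmon}
The operator $H_N+U$ has a simple lowest eigenvalue $E$, with $E_*\le E\le E_*+\e^{-cR}$. Its positive normalized eigenfunction $\Phi$ satisfies $\|\Phi-\Omega\|\le\e^{-cR}$ and
\begin{equation}\label{eq:decay}
\ip{\Phi_\pi}{\Phi_\tau}\le2\e^{-\kappa d(\pi,\tau)},\qquad\|\Phi_\pi\|_{L_2(D_\tau)}\le2\e^{-\kappa d(\pi,\tau)} .
\end{equation}
\end{lmm}

\begin{proof}
Since $U\ge\sum_{\pi\ne\id}\proj{\omega_\pi}$, the estimate (\ref{eq:barrier}) gives
\begin{equation}\label{eq:filled}
H_N+U-\Big(\frac12-\eta\Big)\Nout\ge E_*+\gamma-\gamma\proj\omega .
\end{equation}
So $H_N+U\ge E_*$, and the spectrum below $E_*+\gamma$ consists of at most one simple eigenvalue. By Lemma~\ref{lm:cell}, the energy of $\Omega$ is at most $E_*+\e^{-cR}$. This proves the statements on $E$ and on $\Phi-\Omega$.

Let $\Theta:\R^3\to\R^3$ act radially on each ball of radius $R/2$ around a nucleus, mapping the radius $r$ to $\max(r-2\rho,0)/(1-4\eta)$, and let it be the identity elsewhere. It collapses $B_\nu$ to $a_\nu$ and has the Lipschitz constant $1/(1-4\eta)$. The function
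\[
F(x)=\kappa\sum_i|\Theta(x_i)-a_i|
\]
vanishes on $D_\id$ and satisfies $\frac12|\nabla F|^2\le(\frac12-\eta)\Nout$. So do its truncations $F'=\min(F,L)$. For $u=\e^{F'}\Phi$, the eigenvalue equation gives $\ip u{(H_N+U-E)u}=\frac12\|u\nabla F'\|^2$. With (\ref{eq:filled}) we get
\[
(E_*+\gamma-E)\|u\|^2\le\gamma\ip\omega u^2=\gamma\ip\omega\Phi^2\le\gamma .
\]
Letting $L\to\infty$ yields $\|\e^F\Phi\|^2\le2$. The estimates (\ref{eq:decay}) follow, because $F_\pi+F_\tau\ge\kappa d(\pi,\tau)$ everywhere and $F_\pi=\kappa d(\pi,\tau)$ on $D_\tau$.
\end{proof}

Define $J_\pi=\ip{U\Phi}{\Phi_\pi}$. For an edge $e$, let $J_e$ be this number for the transposition of its two ends.

\begin{lmm}\label{lm:J}
The couplings $J_e$ depend continuously on the positions of the nuclei. For an edge of length $\ell$,
\begin{equation}\label{eq:J}
|\log J_e+2\ell\,|\le14\eta R .
\end{equation}
\end{lmm}

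\begin{proof}
The potential of $H_N+U$ depends continuously on the positions as an operator from $H^2$ to $L_2$. Hence so does $\Phi$ in $L_2$, which proves the continuity. The upper bound for $J_e$ follows from $U\le1$, (\ref{eq:decay}), and $\ell\le1.1R$.

For the lower bound, let $e=\{1,2\}$, let $\pi$ be its transposition, and let $I=\{3,\ldots,N\}$. Let $b_1,b_2$ be the unit balls around $a_1,a_2$. We restrict the integral $J_e$ to the points $x$ with $x_1\in b_2$, $x_2\in b_1$, and $x_i\in B_i$ for $i\in I$. There $U=1$. With the potential $V$ of $H_N$ and Brownian motion $X$ started at $x$, we insert the Feynman-Kac representation
\[
\Phi(x)=\mathbb E_x\Big[\exp\Big(-\int_0^\ell(V+U-E)(X(s))\,\mathrm ds\Big)\Phi(X(\ell))\Big].
\]
We keep only paths on which the electrons in $I$ stay in their balls and the electrons $1$ and $2$ end in $b_1$ and $b_2$, respectively. The joint density of these two end points is at least $(2\pi\ell)^{-3}\exp(-(\ell+2)^2/\ell)$.

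Given the end points, $X_1$ and $X_2$ are independent Brownian bridges. With probability $1-o(1)$ both stay within $\rho$ of the uniform motion along the straight lines, since their fluctuations are of the order $\sqrt\ell$. The expectation of $|X_1(s)-X_2(s)|^{-1}$ is at most $(s(\ell-s)/\ell)^{-1/2}$, whose integral is $\pi\sqrt\ell$. With probability at least $1/2$, therefore, the bridges stay near the lines and the time integral of their repulsion is at most $4\pi\sqrt\ell$. We keep only these bridges.

The other nuclei have distance at least $0.8R$ from the segment between $a_1$ and $a_2$, and thus at least $R/2$ from $X_1$ and $X_2$. We drop the attraction of these two electrons by $a_1$ and $a_2$. By (\ref{eq:dipole}), $V$ is then at most the potential of $K_I(0)$ plus $|X_1-X_2|^{-1}+C\delta$. The function $U$ can be nonzero only while $X_1\in B_2$, that is, for a time of at most $4\rho$. Finally, $E\ge E_I(0)-1-o(1)$ by Lemma~\ref{lm:cell}. Integrating over the paths of the electrons in $I$, we arrive at
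\[
J_e\ge\e^{-2\ell-4\rho-o(1)R}\,\big\langle g,\e^{-\ell(K_I(0)-E_I(0))}g\big\rangle,\qquad
g=\int_{b_1\times b_2}\Phi\,\mathrm dx_1\mathrm dx_2,
\]
with $g$ restricted to the product of the balls $B_i$, $i\in I$. The inner product is at least $\ip{\Omega_I(0)}g^2$. This number is bounded from below by a positive constant, because $\Phi$ differs by $o(1)$ from $\varphi_1\varphi_2\,\Omega_I(0)$ by Lemmas~\ref{lm:cell} and~\ref{lm:agmon}.
\end{proof}

We can now include spin and antisymmetry. For a function $\chi$ of the spins let $P_\pi\chi=\chi_\pi$. For an edge $e=\{a,b\}$, the transposition acts as $P_e=\frac12+2\,\bS_a\cdot\bS_b$.

\begin{lmm}\label{lm:effective}
Suppose that $\sum_eJ_eP_e$ has a simple lowest eigenvalue with normalized eigenvector $\chi$ and a gap $g\ge\e^{-9R/4}$. Then $H_N$ has on the antisymmetric wave functions a simple lowest eigenvalue $E_0\le E_*+\gamma/2$ and a gap of at least $g/2$. Its normalized ground state differs by at most $\e^{-cR}$ from
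\begin{equation}\label{eq:ground}
\frac1{\sqrt{N!}}\sum_\pi\sgn(\pi)\,\Omega_\pi(x)\chi_\pi(\sigma).
\end{equation}
\end{lmm}

\begin{proof}
Write $d(\pi)=d(\pi,\id)$. Then $d(\pi)\ge2R$ for $\pi\ne\id$, and $d(\pi)\ge2.8R$ if $\pi$ is in addition not the transposition of an edge. Moreover,
\[
\sum_\pi\e^{-\eta d(\pi)}\le(1+N\e^{-\eta R})^N\le3,
\]
and $\kappa-\eta\ge0.93$. The sum of the bounds $2\e^{-\kappa d(\pi)}$ over all $\pi\ne\id$ is thus at most $r=6\e^{-1.86R}$. Without the transpositions of the edges, it is at most $6\e^{-2.6R}$.

Let $A=H_N-E$, and let $T$ map any spin function $\chi$ to (\ref{eq:ground}) with $\Phi$ in place of $\Omega$. Since $A\Phi=-U\Phi$,
\[
T^*T=\sum_\pi\sgn(\pi)\ip\Phi{\Phi_\pi}P_\pi,\qquad T^*AT=-\sum_\pi\sgn(\pi)J_\pi P_\pi .
\]
The function $AT\chi$ vanishes outside the sets $D_\tau$, and on $D_\tau$ only the terms with $\pi\ne\tau$ contribute to it. By (\ref{eq:decay}), its norm there is at most $r\|\chi\|/\sqrt{N!}$. Thus $\|AT\|\le r$. Likewise $\|T^*T-1\|\le r$ and $J_\id\le r^2$. For the isometry $\hat T=T(T^*T)^{-1/2}$, we obtain
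\begin{equation}\label{eq:eff}
\|A\hat T\|\le2r,\qquad\Big\|\hat T^*A\hat T-\sum_eJ_eP_e\Big\|\le\e^{-5R/2}.
\end{equation}

Let $P$ project onto the range of $T$, which has dimension $2^N$, and let $Q=1-P$ on the antisymmetric functions. If such a function is orthogonal to $\omega$ for every $\sigma$, it is orthogonal to all $\omega_\pi$ for every $\sigma$. By (\ref{eq:barrier}), therefore, $A\ge\gamma/2$ on a subspace of codimension at most $2^N$. It follows that $QAQ\ge\gamma/4$ on the range of $Q$. Otherwise, by (\ref{eq:eff}), the form of $A$ would be less than $\gamma/2$ on the unit sphere of a space of dimension $2^N+1$.

Lemma~\ref{lm:schur} now applies with $B=\hat T(\sum J_eP_e)\hat T^*$, whose norm is at most $r$, with $\Delta=\gamma/8$, and with $\tau=\e^{-R/5}$. Indeed, $F(z)=PAP+O(r^2)$. It remains to compare $\hat T\chi$ with (\ref{eq:ground}). Both have norm one, and by (\ref{eq:decay}) their inner product is $\ip\Omega\Phi+O(r)=1-O(\e^{-cR})$.
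\end{proof}

\section{The approximability of the solutions}\label{sec6}

We first choose the positions of the nuclei so that the exchange couplings are exactly proportional to those of the antiferromagnet (\ref{eq:AF}). Its ground state then passes its complexity on to the wave function.

\begin{lmm}\label{lm:cluster}
There is a cluster of $N_0$ protons of polynomial diameter, with mutual distances at least one, that has the following properties, with a number $g>0$ of polynomial reciprocal. For $N_0$ electrons, the lowest eigenvalue $E_0$ on the antisymmetric wave functions is simple and has a gap of at least $g$. For $k\ne N_0$ electrons,
\begin{equation}\label{eq:charge0}
H_k\ge E_0+\mu\,(k-N_0)+g,
\end{equation}
where $\mu<0$. The normalized ground state $\psi_0$ satisfies
\begin{equation}\label{eq:hardpsi}
|\ip f{\psi_0}|\le4n^{-1/4}\|f\|,\qquad f\in\C_{N_0}\big(s(n)^{1/4}\big).
\end{equation}
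\end{lmm}

\begin{proof}
Take the graph, the couplings $j_e$, and the number $\theta$ from Lemma~\ref{lm:graph}. Let $\eta=\theta/28$ and $R=K\log N_0$. We choose the constant $K$ so large that (\ref{eq:delta}) is small enough, that $|\log j_e|\le\theta R/4$, that the gap of (\ref{eq:AF}) is at least $\e^{-R/10}$, and that the error in Lemma~\ref{lm:effective} is at most $1/n$. For lengths $\ell_e\in[1,1+\theta]$, put the protons at the positions from Lemma~\ref{lm:graph}, multiplied by $R$. By Lemma~\ref{lm:J}, the functions
\[
\log J_e+(2+\theta)R-\log j_e
\]
are continuous on the cube of these lengths and differ from $(2+\theta-2\ell_e)R$ by at most $3\theta R/4$. The function of the edge $e$ is therefore positive on the face $\ell_e=1$ and negative on the face $\ell_e=1+\theta$. By the Poincar\'e-Miranda theorem, the functions have a common zero. There $J_e=\e^{-(2+\theta)R}j_e$ for all edges.

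The operator $\sum J_eP_e$ then has the ground state $\chi$ of (\ref{eq:AF}) and a gap of at least $\e^{-2.2R}$, and Lemma~\ref{lm:effective} applies. Let $g=\e^{-2.2R}/2$. Since $g\le\gamma/2$, the estimate (\ref{eq:charge0}) follows from (\ref{eq:charge}). For each $x$, at most one term of (\ref{eq:ground}) is nonzero, and a permutation of the spins does not change the size of a circuit. We can thus apply (\ref{eq:hardchi}) for each fixed $x$. The Cauchy-Schwarz inequality in $x$ then yields (\ref{eq:hardpsi}).
\end{proof}

The lemma forces an energy error of the order $g$. To make the error almost extensive, we put many copies of the cluster side by side.

\begin{thrm}\label{thm:main}
Assume that one-way functions exist, let $s(n)$ be the superpolynomial bound from {\rm(\ref{eq:prg})}, and let $0<\varepsilon<1$. There is a constant $C$ such that for every large $n$ there are a number $N$, $n\le N\le n^C$, and positions of $N$ protons, at mutual distances at least one and in a ball of radius $N^4$, with the following properties. On the antisymmetric wave functions of $N$ electrons, the operator {\rm(\ref{eq:H})} has a simple lowest eigenvalue $E$ and a gap of at least $N^{-\varepsilon}$. Every normalized antisymmetric wave function $\Psi$ with
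\begin{equation}\label{eq:low}
\ip\Psi{H\Psi}\le E+N^{1-\varepsilon}
\end{equation}
satisfies
\begin{equation}\label{eq:main}
|\ip f\Psi|\le5n^{-1/4}\|f\|\qquad\text{for all }f\in\C_N\big(s(n)^{1/4}\big).
\end{equation}
\end{thrm}

\begin{proof}
Choose a polynomial number $M$ such that $N=MN_0$ exceeds the diameter of the cluster from Lemma~\ref{lm:cluster} and satisfies $N^\varepsilon\ge nN_0/g$. Let $L=N^3$. Place $M$ translates of the cluster at points along a line with spacing $8L$. Choose a partition of unity $\zeta_0^2+\cdots+\zeta_M^2=1$ with gradients $O(1/L)$. For $i\ge1$, let $\zeta_i$ be equal to one within the distance $2L$ of the $i$-th point and vanish beyond the distance $3L$. As in the proof of Lemma~\ref{lm:barrier}, form the products $\zeta_\alpha$ for the assignments $\alpha$ of the electrons to $0,\ldots,M$.

Let $\alpha$ assign $k_i$ electrons to the copy $i$. If $k_i=N_0$, let $\Pi_{i,\alpha}$ be the projection onto the translate of $\psi_0$ in the variables of these electrons. Otherwise let $\Pi_{i,\alpha}=0$. The IMS error is $O(N/L^2)$. The attraction of the electrons by the nuclei of the copies to which they are not assigned is in total at most $N^2/L=1/N$. We drop the repulsion between different groups and the kinetic energy of the electrons assigned to $0$. If $\Psi$ is antisymmetric, then $\zeta_\alpha\Psi$ is antisymmetric within each group. Since $\mu<0$ and $\sum k_i\le N$, Lemma~\ref{lm:cluster} gives
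\begin{equation}\label{eq:copies}
H\ge ME_0-\frac2N+g\sum_\alpha\sum_{i=1}^M\zeta_\alpha(1-\Pi_{i,\alpha})\zeta_\alpha
\end{equation}
on the antisymmetric functions.

For an upper bound, apply the same decomposition to $\psi_0$ and a single copy. The pieces with an electron assigned to $0$ have Rayleigh quotients of at least $E_0+g/2$. By the IMS formula they carry less than half of the mass, and the remaining piece has a Rayleigh quotient of at most $E_0+O(N_0/L^2)$. The translates of this piece have disjoint supports in the electron coordinates. Their antisymmetrized product shows that
\begin{equation}\label{eq:upper}
E\le ME_0+O(1/N).
\end{equation}

For each $\alpha$ the projections commute, so $\sum_i(1-\Pi_{i,\alpha})\ge1-\prod_i\Pi_{i,\alpha}$. The product has rank one if all $k_i=N_0$ and vanishes otherwise. For antisymmetric $\Psi$, the equations $\prod_i\Pi_{i,\alpha}\zeta_\alpha\Psi=0$ for all $\alpha$ amount to a single linear condition. By (\ref{eq:copies}), (\ref{eq:upper}), and the min-max principle, $E$ is a simple eigenvalue with a gap of at least $g-O(1/N)\ge N^{-\varepsilon}$.

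Finally, consider the operator
\[
\Lambda=\frac1M\sum_{i=1}^M\sum_\alpha\zeta_\alpha\Pi_{i,\alpha}\zeta_\alpha,
\]
which satisfies $0\le\Lambda\le1$ on the whole space $L_2$. If $\Psi$ satisfies (\ref{eq:low}), then (\ref{eq:copies}) and (\ref{eq:upper}) give
\[
\ip\Psi{(1-\Lambda)\Psi}\le\frac{2N^{1-\varepsilon}}{gM}=\frac{2N_0}{gN^\varepsilon}\le\frac2n .
\]
Let $f\in\C_N(S)$, $S=s(n)^{1/4}$, and let $k_i=N_0$. Fix the positions and spins of the electrons that $\alpha$ does not assign to the copy $i$. For almost all such values, $\zeta_\alpha f$ lies in $\C_{N_0}(S)$ as a function of the remaining variables. By (\ref{eq:hardpsi}), therefore, $\|\Pi_{i,\alpha}\zeta_\alpha f\|\le4n^{-1/4}\|\zeta_\alpha f\|$. Summation gives $\ip f{\Lambda f}\le16n^{-1/2}\|f\|^2$. The Cauchy-Schwarz inequality for the two forms $\Lambda$ and $1-\Lambda$ yields
\[
|\ip f\Psi|\le\ip f{\Lambda f}^{1/2}+\|f\|\,\ip\Psi{(1-\Lambda)\Psi}^{1/2}\le\big(4n^{-1/4}+\sqrt{2/n}\,\big)\|f\|,
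\]
which proves (\ref{eq:main}).
\end{proof}

Since $N$ is polynomial in $n$, the theorem implies (\ref{eq:message}). If $s(n)\ge\exp(n^a)$ for some $a>0$, as is conjectured for the usual generators, the same estimate holds up to the size $S=\exp(N^b)$ for some $b>0$. The ground states in the theorem have all the Barron regularity found in \cite{Ys25}. What cannot be controlled is the dependence of the approximation constants on $N$, and neither greater depth nor Jastrow factors or backflow can change this. The theorem is conditional, and it is a statement about the worst case. The bonds are stretched to a length of the order $\log N$, and the positions are obtained from a fixed point theorem. It remains open whether the same conclusion holds for molecules at equilibrium, or with a gap that is bounded from below independently of $N$.

\section*{Appendix. The stability of the gap in Lemma~\ref{lm:cell}}

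The gap of a system of independent subsystems survives interactions that are weak per subsystem, however large their sum is. We follow the method of Kirkwood and Thomas \cite{KT} in the form developed in \cite{Yar,BDL}. The proof is included because we need the result for infinite-dimensional subsystems and interactions of unbounded range.

\begin{applemma}
Let $h_1,\ldots,h_N$ be self-adjoint operators with compact resolvent on the factors of a tensor product. Let $h_i\varphi_i=0$, $\|\varphi_i\|=1$, and $h_i\ge1$ on the orthogonal complement of $\varphi_i$. For each pair $e$ of indices, let $W_e$ be a bounded self-adjoint operator on the two factors, with
\[
\sum_{e\ni i}\|W_e\|\le\delta<\frac1{14\,\e^4}
\]
for all $i$. Suppose that, for $0\le s\le1$, the lowest eigenvalue of $\sum h_i+s\sum W_e$ is simple and its eigenvector is not orthogonal to $\varphi=\varphi_1\otimes\cdots\otimes\varphi_N$. Then the gap of these operators is at least $1/2$.
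\end{applemma}

\begin{proof}
Let $H_0=\sum h_i$. We absorb $s$ into the $W_e$. Decompose each vector as $u=\sum_Iu_I$, where $u_I$ is orthogonal to $\varphi_i$ in the factors $i\in I$ and a multiple of $\varphi_i$ in the others. On the space of these $u_I$ we have $H_0\ge|I|$. We use the norm $|u|=\sum\|u_I\|$. Let $\hat u_I$ be the operator of rank one on the factors in $I$ that projects onto the product of their $\varphi_i$ and replaces this product by the corresponding part of $u_I$. Set $\hat u=\sum\hat u_I$. Then $\hat u\varphi=u$. These operators form a commutative algebra, in which $\hat u_I\hat v_J=0$ if $I$ and $J$ intersect. Moreover,
\[
|\hat uv|\le|u||v|,\qquad|W_ev|\le2\|W_e\||v|,\qquad[H_0,\hat u]=\widehat{H_0u}.
\]
The second estimate holds since $W_ev_J$ has at most four nonzero components.

Normalize the ground state $\Psi$ by $\Psi_\emptyset=\varphi$. Then $\hat\Psi-1$ is nilpotent, so that $\Psi=\e^{\hat c}\varphi$ with a vector $c$ in the domain of $H_0$ and $c_\emptyset=0$. This vector depends continuously on $s$ and vanishes for $s=0$. Let
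\[
m=\max_i\sum_{I\ni i}\|c_I\|,\qquad \widetilde W_e=\e^{-\hat c}\,W_e\,\e^{\hat c}.
\]
Only the $c_J$ with $J\cap e\ne\emptyset$ enter $\widetilde W_e$, since the other $\hat c_J$ commute with $W_e$. The sum of their norms is at most $2m$. Hence $|\widetilde W_ev|\le2\e^{4m}\|W_e\||v|$. With the lowest eigenvalue $E$, the eigenvalue equation reads $H_0c+\sum\widetilde W_e\varphi=E\varphi$. It implies
\[
\sum_{I\ni i}\|c_I\|\le\sum_e\sum_{I\ni i}\frac1{|I|}\,\|(\widetilde W_e\varphi)_I\|.
\]
The pairs $e$ that contain $i$ contribute at most $2\e^{4m}\delta$. For the other pairs, expand the two exponentials. A term can contribute to a set $I\ni i$ only if it contains a factor $\hat c_J$ with $i\in J$ and $J\cap e\neq\emptyset$. Then $I$ contains $J\setminus e$, so that $|I|\ge|J|/3$. The terms with a given such factor, from either exponential, contribute at most $12\,\e^{4m}\|W_e\|\|c_J\|/|J|$. The sum of the $\|W_e\|$ over the pairs that meet $J$ is at most $|J|\delta$. Altogether,
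\[
m\le(2+12m)\,\e^{4m}\delta .
\]
This excludes $m=1$. By continuity, $m<1$ for all $s$.

Now let $\Psi'$ be an eigenvector for an eigenvalue $E+\lambda$ with $0<\lambda<1/2$, and let $u=\e^{-\hat c}\Psi'$. Then $u$ is not a multiple of $\varphi$. The transformed operator $H_0+\widehat{H_0c}+\sum\widetilde W_e$ maps $\varphi$ to $E\varphi$ and $u=\hat u\varphi$ to $(E+\lambda)u$. Its commutator with $\hat u$ therefore gives
\[
(H_0-\lambda)u=-\sum_I\ \sum_{e:\,e\cap I\ne\emptyset}[\widetilde W_e,\hat u_I]\,\varphi .
\]
The norm $|\cdot|$ of the left-hand side is at least $\frac12\sum|I|\|u_I\|>0$. That of the right-hand side is at most $4\e^4\delta\sum|I|\|u_I\|$. This is a contradiction.
\end{proof}

\end{document}
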